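\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ad}{\mathrm{Ad}}
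\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}

\newcommand{\bpr}{\noindent \textbf{Proof}: }
\newcommand{\eprsk}{~$\blacksquare$\medskip}

\title{Maximal Haagerup subalgebras in $L(SL_n(\Z))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} For $n\geq 3$, let $B_n$ be the group of upper triangular matrices in $SL_n(\Z)$. We prove that $L(B_n)$ is a maximal Haagerup von Neumann subalgebra of $L(SL_n(\Z))$. This settles a question left open by Jiang and Skalski \cite{JiSk}, and strengthens the maximal amenability theorem of Boutonnet and Carderi \cite{BoCa}. The result comes from a dichotomy valid in all arithmetic groups of $\Q$-rank at least 2. We also exhibit, for every $n\geq 3$, a non-amenable maximal Haagerup subalgebra of $L(SL_n(\Z))$. Finally we show that a subfactor of $L(PSL_n(\Z))$ containing the unitriangular matrices either lies in the algebra of a proper parabolic subgroup, or has finite Jones index.
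\end{abstract}

\section{Introduction}

The Haagerup property of a countable group $\Gamma$ can be read off from its von Neumann algebra $L(\Gamma)$ \cite{Choda}, and it makes sense for every finite von Neumann algebra \cite{CoJo,Jol}. By Zorn's lemma, a Haagerup subalgebra of $L(\Gamma)$ always sits inside a maximal one (see section 1 in \cite{JiSk}). To exhibit a maximal one is another matter, because a subalgebra of $L(\Gamma)$ need not come from a subgroup.

This problem goes back to Y. Jiang and A. Skalski \cite{JiSk}. We are concerned with the basic higher rank example, the group $SL_n(\Z)$ with $n\geq 3$. Two maximality results are available for its subgroup $B_n$ of upper triangular matrices.

\begin{Thm}\label{known}
\begin{enumerate}
\item (Section 2 in \cite{JiSk}) $B_3$ is a maximal Haagerup subgroup of $SL_3(\Z)$.
\item (Boutonnet--Carderi \cite{BoCa}) $L(B_n)$ is a maximal amenable subalgebra of $L(SL_n(\Z))$.
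\end{enumerate}
\end{Thm}

Both statements would follow if $L(B_n)$ were a maximal Haagerup subalgebra. Whether this holds was left open in \cite{JiSk}. As far as we know, no maximal Haagerup subalgebra of $L(SL_n(\Z))$ has been identified for any $n\geq 3$.

\begin{Rem}\label{exotic} Maximal Haagerup subalgebras are known in $L(\Z^2\rtimes SL_2(\Z))$: these are the factors $L(\Z^2\rtimes C)$ with $C$ maximal amenable (Theorem 3.1 in \cite{JiSk}, based on \cite{Ioana}), and $L(SL_2(\Z))$ (Jiang \cite{Jiang}). The proofs rest on a description of all intermediate algebras by means of subgroups, actions or equivalence relations. Our situation is less tidy. The centre of $L(B_n)$ is diffuse, and each of its projections $z$ gives an intermediate algebra $zL(B_n)\oplus(1-z)L(SL_n(\Z))(1-z)$. The rigidity theorems for subalgebras normalized by the whole group, such as \cite{KaPa} or the recent \cite{JiLiu}, do not apply either.
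\end{Rem}

We answer the question in a wider setting. Let $\bG$ be a connected, almost $\Q$-simple algebraic $\Q$-group of $\Q$-rank at least 2, and let $\Gamma\subset\bG(\Q)$ be an arithmetic subgroup. Fix a minimal parabolic $\Q$-subgroup $\bP$, with unipotent radical $\bU$, and set
$$P=\Gamma\cap\bP,\qquad U=\Gamma\cap\bU.$$
For $\Gamma=SL_n(\Z)$ we take $P=B_n$, so that $U$ is the unitriangular group. Our first main result is the following dichotomy.

\begin{Thm}\label{main} Let $U_0$ be a subgroup of finite index in $U$, and let $N$ be a von Neumann algebra with $L(U_0)\subset N\subset L(\Gamma)$. Then
\begin{enumerate}
\item either $N$ is contained in $L(P)$;
\item or $N$ does not have the Haagerup property.
\end{enumerate}
Hence, if $P$ is amenable (for instance if $\bG$ is quasi-split), $L(P)$ is a maximal Haagerup subalgebra of $L(\Gamma)$. In particular $L(B_n)$ is maximal Haagerup in $L(SL_n(\Z))$ for every $n\geq 3$.
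\end{Thm}

The assumption on the $\Q$-rank cannot be dropped, since $SL_2(\Z)$ and $SL_2(\Z[\sqrt2])$ are Haagerup groups.

There are non-amenable examples as well. Write $\Q^n=W_1\oplus\dots\oplus W_m\oplus D$, where $m=\lfloor n/2\rfloor$, the plane $W_i$ is spanned by the basis vectors $e_{2i-1},e_{2i}$, and $D$ is $0$ or $\Q e_n$ according to the parity of $n$. Let $H_n$ be the group of elements of $SL_n(\Z)$ which permute the $W_i$'s and preserve $D$. It contains $SL_2(\Z)^m$ with finite index, and $H_3\simeq GL_2(\Z)$.

\begin{Thm}\label{blocks} For every $n\geq 3$, the algebra $L(H_n)$ is maximal Haagerup in $L(SL_n(\Z))$. More precisely, if $K$ has finite index in $SL_2(\Z)^m$, then $L(H_n)$ contains every Haagerup subalgebra of $L(SL_n(\Z))$ that contains $L(K)$.
\end{Thm}

Theorem \ref{main} invites a closer look at the algebras lying above $L(U_0)$. For subgroups there is a classical answer: a Zariski dense subgroup of $SL_n(\Z)$ containing $U_0$ has finite index (Tits \cite{Tits}; see also Venkataramana \cite{Venky}). We prove that this survives for subfactors. By a {\bf Chevalley lattice} we mean the group generated by the integral root elements in a split adjoint simple group of rank at least 2 over a number field. Examples are $PSL_n(\Z)$ for $n\geq3$ and $PSp_{2g}(\Z)$ for $g\geq 2$. After restriction of scalars these groups fit in the setting above.

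\begin{Thm}\label{index} Let $\Gamma$ be a Chevalley lattice and let $U_0$ have finite index in $U$. Let $N\subset L(\Gamma)$ be a subfactor containing $L(U_0)$, with $N'\cap L(\Gamma)=\C$ (this is automatic if $U_0=U$). Then
\begin{enumerate}
\item either $N\subset L(\Gamma\cap\bQ)$ for some proper parabolic $\Q$-subgroup $\bQ\supset\bP$;
\item or $N$ has finite Jones index in $L(\Gamma)$.
\end{enumerate}
\end{Thm}

The restriction to Chevalley lattices comes from our use of bounded generation. We do not classify the finite index subfactors that occur.

The pattern of our proofs is borrowed from A. Valette's description \cite{Val} of the maximal Haagerup subgroups of $P_d(\Z)\rtimes GL_2(\Z)$, where $P_d$ is the module of binary forms of degree $d$. He observes that the intersection of a non-amenable subgroup with $P_d(\Z)$ is invariant under a Zariski dense subgroup of $SL_2$. By irreducibility it is either zero or a lattice, and for a Haagerup subgroup the second case is excluded by Burger's criterion for relative property (T) \cite{Burger}.

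The modules $P_d$ occur in the unipotent radicals of $\bG$, but a subalgebra $N$ has no useful ``intersection'' with these. We work instead with the positive definite function $g\mapsto\|E_N(u_g)\|_2^2$, which has been used to study invariant subalgebras (see \cite{DuJi}). For such functions, the invariance step becomes lemma \ref{nilpotent} and the exclusion step becomes Proposition \ref{exclusion}. No description of the intermediate algebras is needed.

Here is the plan. Section 2 collects the tools, and section 3 contains our form of relative property (T). Theorems \ref{main} and \ref{blocks} are proved in section 4. In section 5 we establish a Mautner phenomenon for unitary representations of Chevalley lattices, which may be of separate interest, and deduce Theorem \ref{index}. Section 6 gives complements on $SL_3(\Z)$, ending with an application to property (T).

\section{Generalities}

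\subsection{Haagerup property}

In this subsection $\Gamma$ is any countable group. We write $M=L(\Gamma)$, with canonical unitaries $u_g$ and trace $\tau$. A subalgebra is a unital von Neumann subalgebra, and $E_N$ is the trace-preserving conditional expectation onto the subalgebra $N$. We take for granted the following facts.
\begin{itemize}
\item $N$ is Haagerup if and only if there is a sequence of unital, trace-preserving, completely positive maps $\Phi_k:N\to N$ which are compact on $L^2(N)$ and converge strongly to the identity there \cite{Jol}.
\item $L(K)$ is Haagerup if and only if the group $K$ is \cite{Choda}. The class of Haagerup groups contains $SL_2(\Z)$ and the amenable groups, and is stable under finite direct products and passage to overgroups of finite index \cite{CCJJV}.
\end{itemize}

A {\bf state} on $\Gamma$ is a positive definite function with value 1 at the identity. We call it {\bf $c_0$-approximable} if it is a pointwise limit of states that vanish at infinity.

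Let $\langle M,e_N\rangle$ be the basic construction, with the trace given by $\Tr(xe_Ny)=\tau(xy)$. Let $\pi_N$ be the representation of $\Gamma$ on $L^2(\langle M,e_N\rangle,\Tr)$ by conjugation. For projections $q,q'\in N$, the relation $e_Nxe_N=E_N(x)e_N$ yields
\begin{equation}\label{coef}
\langle\pi_N(g)\,q'e_N,\,qe_N\rangle=\tau\big(qE_N(u_g)q'u_g^*\big)=\|qE_N(u_g)q'\|_2^2 .
\end{equation}
In particular $\varphi_N(g)=\|E_N(u_g)\|_2^2$ is a state on $\Gamma$.

\begin{Lem}\label{state}
\begin{enumerate}
\item If $u_g\in N$ then $\varphi_N(g)=1$. For a subgroup $K$, we have $N\subset L(K)$ if and only if $\varphi_N$ vanishes outside $K$.
\item If $N$ is Haagerup, then $\varphi_N$ is $c_0$-approximable.
\item If a state $\varphi$ is $c_0$-approximable, so is the state defined by any unit vector in its GNS representation.
\end{enumerate}
\end{Lem}

\bpr \begin{enumerate}
\item This is clear, as $\varphi_N(g)=0$ means that $u_g$ is orthogonal to $N$.
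\item Set $\Psi_k=\Phi_k\circ E_N$ and $\varphi_k(g)=\tau(\Psi_k(u_g)u_g^*)$. This is a state, since by complete positivity
$$\sum_{i,j}\overline{c_i}c_j\varphi_k(g_i^{-1}g_j)=\tau\Big(\sum_{i,j}\overline{c_i}c_j\,u_{g_i}\Psi_k(u_{g_i}^*u_{g_j})u_{g_j}^*\Big)\geq 0.$$
It vanishes at infinity because $\Psi_k$ is compact on $L^2(M)$ and the $u_g$'s are orthonormal. Finally $\varphi_k\to\varphi_N$ pointwise.
\item Write $\varphi=\lim\varphi_k$ with $\varphi_k\in c_0(\Gamma)$, and let $(\pi,\xi)$, $(\pi_k,\xi_k)$ be the GNS representations. For $c\in\C[\Gamma]$, the coefficient of $\pi(c)\xi$ is the pointwise limit of the coefficients of the $\pi_k(c)\xi_k$, which vanish at infinity. The vectors $\pi(c)\xi$ are dense, and the set of $c_0$-approximable states is closed.
\eprsk
\end{enumerate}

The next observation will let us move from an arbitrary element to a unipotent one.

\begin{Lem}\label{ergodic} Let $\pi$ be a unitary representation of $\Gamma$ and $t\in\Gamma$. If a vector $\eta$ is not orthogonal to the space of $\pi(t)$-fixed vectors, then $\langle\pi(t^k)\eta,\eta\rangle\neq0$ for some $k\geq 1$. In particular, if a state $\varphi$ satisfies $\varphi(g)\neq0$ and $\varphi(g^{-1}tg)=1$, then $\varphi(t^k)\neq 0$ for some $k\geq1$.
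\end{Lem}

\bpr By the mean ergodic theorem, the Ces\`aro means of $\langle\pi(t^k)\eta,\eta\rangle$ tend to the squared norm of the projection of $\eta$ on the fixed space. For the last assertion take for $\eta$ the GNS vector of $\varphi$: then $\pi(g)\eta$ is fixed by $t$ and is not orthogonal to $\eta$.
\eprsk

\subsection{About arithmetic groups}\label{arith}

From now on $\bG,\Gamma,\bP,\bU$ are as in the introduction. Lie algebras are taken over $\Q$; those of $\bG$ and $\bU$ are $\fg$ and $\fu$. A subalgebra $\fv\subset\fg$ is {\bf unipotent} if it is the Lie algebra of a unipotent $\Q$-subgroup, and we then set $\Gamma_\fv=\Gamma\cap\exp\fv$. We need three standard facts.
\begin{enumerate}
\item[(a)] The group $\Gamma_\fv$ is finitely generated, torsion-free and nilpotent. A subgroup has finite index in it if and only if it is Zariski dense in $\exp\fv$. Such a subgroup contains a characteristic subgroup of finite index of $\Gamma_\fv$; and for each $X\in\fv$ it contains $\exp(kX)$ for some integer $k\geq1$. (See Chapter II in \cite{Rag}.)
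\item[(b)] Two minimal parabolic $\Q$-subgroups contain a common maximal $\Q$-split torus. For such a torus $\bS\subset\bP$, the root system $\Phi$ is irreducible of rank at least 2, and $\fu$ is the sum of the root spaces $\fg_\beta$ over a system of positive roots. (See \cite{BoTi}.)
\item[(c)] For $\alpha\in\Phi$ and $0\neq Y\in\fg_{-\alpha}$, there is $X\in\fg_\alpha$ such that $(X,[X,Y],Y)$ is an $\mathfrak{sl}_2$-triple, and $[X,Y]$ acts on $\fg_\beta$ by the scalar $2(\beta,\alpha)/(\alpha,\alpha)$. (See Chapter I in \cite{Sel}.)
\end{enumerate}

\subsection{Periodic vectors}

Fix a unitary representation $\pi$ of $\Gamma$. For $\fv$ unipotent, let $p(\fv)$ be the projection onto the closure of the space of vectors fixed by some finite index subgroup of $\Gamma_\fv$. We abbreviate $p(\Q X)$ to $p(X)$. Clearly $p(\fv)$ decreases as $\fv$ increases, and
$$\pi(g)p(\fv)\pi(g)^{-1}=p(\Ad(g)\fv)\qquad(g\in\Gamma).$$
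We write $\langle\fa,\fb\rangle$ for the subalgebra generated by $\fa$ and $\fb$.

The following lemma is close in spirit to Leibman's structure theorem for unitary actions of nilpotent groups \cite{Leib}; we give a direct proof. Its second part replaces the fact that the intersection of a subgroup $H$ with a normal subgroup is normalized by $H$.

\begin{Lem}\label{nilpotent} Let $\fn$ be a unipotent subalgebra, and $\fa,\fb$ subalgebras of $\fn$.
\begin{enumerate}
\item We have $p(\fa)p(\fb)=p(\langle\fa,\fb\rangle)$. In particular $p(\fa)$ and $p(\fb)$ commute.
\item Let $K\subset\Gamma$ be a subgroup with connected Zariski closure, which normalizes $\fn$ and fixes a vector $\xi$. Then $p(\fa)\xi=p(\fa^K)\xi$, where $\fa^K$ is the smallest $K$-invariant subalgebra containing $\fa$.
\end{enumerate}
\end{Lem}

\bpr {\it Step 1: part (1) holds if $\fb$ normalizes $\fa$.} Let $A_k$ be the intersection of all subgroups of index at most $k$ in $\Gamma_\fa$, and define $A'_k\subset\Gamma_\fb$ in the same way. As $A'_k$ normalizes $A_k$, the product of the projections on the $A_k$-fixed and the $A'_k$-fixed vectors is the projection on the $A_kA'_k$-fixed vectors. By (a), the groups $A_kA'_k$ have finite index in $\Gamma_{\fa+\fb}$, and every finite index subgroup contains one of them. It remains to let $k\to\infty$.

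\medskip
{\it Step 2: if (1) holds for all pairs of subalgebras of $\fn$, then (2) holds for $\fn$.} For a subalgebra $\fh\subset\fn$, set
$$d(\fh)=p(\fh)-\bigvee_{\fh\subsetneq\fh'\subset\fn}p(\fh').$$
If $\fh_1\neq\fh_2$, then $d(\fh_1)d(\fh_2)=d(\fh_1)\,p(\langle\fh_1,\fh_2\rangle)\,d(\fh_2)$. This is zero, since $\langle\fh_1,\fh_2\rangle$ strictly contains $\fh_1$ or $\fh_2$. So the projections $d(\fh)$ are mutually orthogonal, and descending induction on $\dim\fa$ gives
$$p(\fa)=\sum_{\fa\subset\fh\subset\fn}d(\fh).$$
The group $K$ permutes the $d(\fh)$'s, so $\|d(\fh)\xi\|$ is constant along $K$-orbits. Thus $d(\fh)\xi=0$ unless the orbit of $\fh$ is finite, in which case $\fh$ is $K$-invariant by connectedness. A $K$-invariant subalgebra contains $\fa$ if and only if it contains $\fa^K$, whence (2).

\medskip
{\it Step 3: induction on $\dim\fn$.} To prove (1), we may assume $\langle\fa,\fb\rangle=\fn$ and $\fa\neq\fn$. As $\fn$ is nilpotent, $\fa$ lies in an ideal $\fm$ of codimension one. By induction and Step 2, part (2) holds for $\fm$. Let $\fa'\subset\fm$ be the smallest subalgebra containing $\fa$ and normalized by $\fb$. By Zariski density, $\fa'=\fa^K$ for every finite index subgroup $K$ of $\Gamma_\fb$. So $p(\fa)$ and $p(\fa')$ agree on the range of $p(\fb)$, and by Step 1
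$$p(\fa)p(\fb)=p(\fa')p(\fb)=p(\fa'+\fb)=p(\fn).$$
\eprsk

\section{Relative property (T)}

Burger's argument (Proposition 7 in \cite{Burger}) turns almost invariant vectors into an invariant measure on a projective space; Ioana \cite{Ioana} adapted it to equivalence relations. We record that the measure also says something about elements which move the vectors by a definite amount.

\begin{Lem}\label{measure} Let $\Lambda$ be a countable group with a normal subgroup $A\simeq\Z^r$, $r\geq1$, and let $\PP$ be the projective space of $\Hom(A,\R)$. Let $\varphi_k$ be states on $\Lambda$ converging pointwise to a state $\varphi$ with $\varphi|_A=1$. Let $\mu_k$ be the measure on $\widehat A$ with Fourier transform $\varphi_k|_A$, and assume that it has no atom at the trivial character. Then there is a probability measure $\nu$ on $\PP$ such that, for $g\in\Lambda$:
\begin{enumerate}
\item if $\varphi(g)=1$, then $g_*\nu=\nu$;
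\item if $\nu$ and $g_*\nu$ have disjoint supports, then $\varphi(g)=0$.
\end{enumerate}
\end{Lem}

\bpr Identify $\widehat A$ with $\R^r/\Z^r$. Let $\delta:\widehat A\setminus\{0\}\to\PP$ send a point to the line through its representative in $[-\frac12,\frac12)^r$. For fixed $g$, we have $\delta(gx)=g\delta(x)$ for all $x\neq 0$ close enough to $0$. After extraction, $\delta_*\mu_k$ converges weakly to a probability measure $\nu$. Since $\varphi|_A=1$, the $\mu_k$'s concentrate near $0$, and so $\delta_*g_*\mu_k\to g_*\nu$.

Let $(\pi_k,\xi_k)$ be the GNS representation of $\varphi_k$. The spectral measures of $\xi_k$ and $\pi_k(g)\xi_k$ for the group $A$ are $\mu_k$ and $g_*\mu_k$. For $f:\PP\to[0,1]$ continuous, let $T_k$ be the operator associated with $f\circ\delta$ (extended by $0$) through the spectral theorem. We write
$$\varphi_k(g)=\langle T_k\pi_k(g)\xi_k,\xi_k\rangle+\langle(1-T_k)\pi_k(g)\xi_k,\xi_k\rangle$$
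and apply the Cauchy--Schwarz inequality for the positive operators $T_k$ and $1-T_k$. In the limit we get
$$|\varphi(g)|\leq\sqrt{ab}+\sqrt{(1-a)(1-b)},\qquad\mbox{where } a=\int f\,d\nu,\quad b=\int f\,d(g_*\nu).$$
The right-hand side is less than 1 unless $a=b$, which gives (1). For (2), choose $f$ with $a=1$ and $b=0$.
\eprsk

The next statement takes the place of Proposition 3.1 in \cite{Val}. In the unipotent radicals of $\bG$, the module $P_d$ may generate a Heisenberg group instead of an abelian one. We handle this with the tensor product trick from Serre's theorem on central extensions of Kazhdan groups (see section 1.7 in \cite{BHV}).

\begin{Prop}\label{exclusion} Let $(X,[X,Y],Y)$ be an $\mathfrak{sl}_2$-triple in $\fg$, whose span $\fs$ normalizes a unipotent subalgebra $\fv$ without centralizing it. Let $a,b$ be non-zero rationals such that $s=\exp(aX)$ and $t=\exp(bY)$ lie in $\Gamma$. Let $\varphi$ be a $c_0$-approximable state on $\Gamma$, equal to 1 at $s$ and on a finite index subgroup of $\Gamma_\fv$. Then $\varphi(t)=0$.
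\end{Prop}

\bpr Let $\fv^j$ be the last term of the lower central series of $\fv$ on which $\fs$ acts non-trivially. Choose a non-trivial irreducible $\fs$-submodule $\fa\subset\fv^j$, so that $\fa\simeq P_d(\Q)$ with $d\geq1$. The space $\fz=[\fa,\fa]$ lies in $\fv^{j+1}$, so it is a trivial module. It is also a quotient of $\bigwedge^2\fa$, hence $\dim\fz\leq1$ by Schur's lemma. Similarly $[\fa,\fz]$ is a trivial quotient of $\fa\otimes\fz$, hence zero. Thus $\fa\oplus\fz$ is a subalgebra normalized by $\fs$, and $\fz$ commutes with $\fa$ and $\fs$.

Let $A$ be a characteristic subgroup of finite index of $\Gamma_{\fa\oplus\fz}$ on which $\varphi=1$. It is normal in $\Lambda=\langle A,s,t\rangle$. Write $\varphi=\lim\varphi_k$, with states $\varphi_k$ vanishing at infinity, and restrict everything to $\Lambda$. We distinguish two cases.

\begin{enumerate}
\item {\it Suppose $\fz=0$.} Then $A\simeq\Z^{d+1}$, and the measures $\mu_k$ have no atoms since their Fourier transforms vanish at infinity. Lemma \ref{measure} provides an $s$-invariant probability measure $\nu$ on the projective space of $\fa^*\otimes\R$. By irreducibility, $s$ acts on $\fa^*$ with a single Jordan block. So every $s$-orbit in the projective space converges to the highest weight line $\ell$, and by Poincar\'e recurrence $\nu$ is the Dirac mass at $\ell$. Since $d\geq 1$ we have $t\ell\neq\ell$, and lemma \ref{measure} gives $\varphi(t)=0$.

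\item {\it Suppose $\dim\fz=1$.} The group $C=A\cap\exp\fz$ is infinite cyclic and central in $\Lambda$. It contains the non-trivial group $[A,A]$, and $A/C\simeq\Z^{d+1}$ is a lattice in $\fa$. Disintegrating the GNS representation of $\varphi_k$ over $\widehat C$, we get
$$\varphi_k=\int_{\widehat C}\varphi_{k,\chi}\,d\sigma_k(\chi).$$
Here $\varphi_{k,\chi}$ is a state on $\Lambda$, in whose GNS representation $\pi_{k,\chi}$ the group $C$ acts through $\chi$. The probability measure $\sigma_k$ has Fourier transform $\varphi_k|_C$, so it has no atoms. Set
$$\psi_k=\int_{\widehat C}|\varphi_{k,\chi}|^2\,d\sigma_k(\chi).$$
This is a state on $\Lambda/C$, associated with $\int^\oplus\pi_{k,\chi}\otimes\overline{\pi_{k,\chi}}\,d\sigma_k(\chi)$, and $|\varphi_k|^2\leq\psi_k\leq1$.

If $\pi_{k,\chi}\otimes\overline{\pi_{k,\chi}}$ has a non-zero $A$-fixed vector, then $\pi_{k,\chi}|_A$ has a non-zero finite-dimensional subrepresentation. Taking determinants on $[A,A]$, we see that $\chi$ then has finite order. Such $\chi$'s form a countable, hence $\sigma_k$-null, set. Therefore the spectral measure of $\psi_k$ on $\widehat{A/C}$ has no atom at the trivial character.

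After extraction $\psi_k$ converges to a state $\psi\geq|\varphi|^2$, which equals 1 on $A/C$ and at $s$. The argument of the first case, applied in $\Lambda/C$, gives $\psi(t)=0$. Hence $\varphi(t)=0$.
\eprsk
\end{enumerate}

\section{Maximal Haagerup subalgebras}

\subsection{Minimal parabolic subgroups}

{\bf Proof of Theorem \ref{main}:} Assume that $N$ is Haagerup. By lemma \ref{state}, the state $\varphi=\varphi_N$ is $c_0$-approximable and equals 1 on $U_0$, and we have to show that it vanishes outside $P$. Suppose that $\varphi(g)\neq0$ for some $g\in\Gamma\setminus P$.

Since $\bP$ is its own normalizer, $\bP$ and $g\bP g^{-1}$ are distinct. By (b) they contain a common maximal split torus, for which they define different systems of positive roots. So there is a root $\alpha$, simple for $\bP$, such that $\fg_{-\alpha}\subset\Ad(g)\fu$. By (a) we find a non-zero $Y\in\fg_{-\alpha}$ with $\exp Y\in gU_0g^{-1}$. By lemma \ref{ergodic}, there is $k\geq1$ with
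$$\varphi(\exp(kY))\neq0.$$

Choose $X\in\fg_\alpha$ as in (c), and $a\neq0$ with $\exp(aX)\in U_0$. Let $\fv\subset\fu$ be the sum of the $\fg_\beta$'s over the positive roots $\beta$ not proportional to $\alpha$. This is a unipotent subalgebra normalized by $X$ and $Y$. As $\Phi$ is irreducible of rank at least 2, some simple root $\beta\neq\alpha$ is not orthogonal to $\alpha$; so $[X,Y]$ does not centralize $\fv$. Proposition \ref{exclusion} now gives $\varphi(\exp(kY))=0$, a contradiction.

Thus $N\subset L(P)$. If $P$ is amenable, then $L(P)$ is Haagerup, and its maximality follows.
\eprsk

\begin{Rem} Assume that $P$ is amenable.
\begin{enumerate}
\item By Theorem \ref{main}, $L(\Lambda\cap P)$ is maximal Haagerup in $L(\Lambda)$ whenever $U_0\subset\Lambda\subset\Gamma$. For example, $L(\Z^n\rtimes B_n)$ is maximal Haagerup in $L(\Z^n\rtimes SL_n(\Z))$ for $n\geq2$.
\item Let $\Gamma\curvearrowright(\Omega,\mu)$ be a probability measure preserving action. Lemma \ref{state} holds, with the same proof, for subalgebras of $L^\infty(\Omega)\rtimes\Gamma$ containing $L^\infty(\Omega)$, once $L(K)$ is replaced by $L^\infty(\Omega)\rtimes K$. So $L^\infty(\Omega)\rtimes P$ is maximal Haagerup in $L^\infty(\Omega)\rtimes\Gamma$.
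\end{enumerate}
\end{Rem}

\subsection{Block diagonal subgroups}

In this subsection $\Gamma=SL_n(\Z)$. We view $\fs_i=\mathfrak{sl}(W_i)$ inside $\mathfrak{sl}_n(\Q)$, and $W_i^*$ as the space of linear forms vanishing on the other summands of $\Q^n$. The operator $x\mapsto f(x)v$ is denoted by $v\otimes f$.

\bigskip\noindent
{\bf Proof of Theorem \ref{blocks}:} The group $H_n$ is Haagerup, so it suffices to prove the second statement. Let $N\supset L(K)$ be Haagerup, and let $(\pi,\xi)$ be the GNS representation of $\varphi_N$. The vector $\xi$ is fixed by $K_i=K\cap SL(W_i)$, which has finite index in $SL_2(\Z)$. In particular $p(X)\xi=\xi$ for every nilpotent $X\in\fs_i$.

\medskip
{\it Claim 1: let $\fn$ be a unipotent subalgebra normalized by $\fs_i$, and let $Y\in\fn$. If $p(Y)\xi\neq0$, then $Y$ commutes with $\fs_i$.}

Let $\fv$ be the smallest $K_i$-invariant subalgebra containing $Y$. As $K_i$ is Zariski dense in $SL(W_i)$, the algebra $\fv$ is normalized by $\fs_i$, and lemma \ref{nilpotent}(2) gives $p(\fv)\xi\neq0$. So, for some characteristic subgroup $V_0$ of finite index in $\Gamma_\fv$, the projection $\zeta$ of $\xi$ on the $V_0$-fixed vectors is non-zero. Since $K_i$ normalizes $V_0$, it fixes $\zeta$.

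By lemma \ref{state}, the state defined by $\zeta/\|\zeta\|$ is $c_0$-approximable. It equals 1 on $V_0$ and on $K_i$, and $K_i$ contains non-trivial upper and lower unipotent matrices. By Proposition \ref{exclusion}, $\fs_i$ must centralize $\fv$. This proves Claim 1.

\medskip
{\it Claim 2: if $R$ is a nilpotent rational matrix of rank one with $p(R)\xi\neq0$, then $R$ belongs to one of the $\fs_i$'s.}

Fix $i$. Suppose that a nilpotent $X\in\fs_i$ generates, together with $R$, a unipotent subalgebra $\fc$. By lemma \ref{nilpotent}(1) we have $p(\fc)\xi=p(R)p(X)\xi=p(R)\xi\neq0$, so that
\begin{equation}\label{allY}
p(Y)\xi\neq0\quad\mbox{for every }Y\in\fc.
\end{equation}
Write $R=(v+w)\otimes(f+h)$, where $v\in W_i$, $f\in W_i^*$, the vector $w$ lies in the sum of the other summands, and $h$ vanishes on $W_i$. Nilpotency means $f(v)+h(w)=0$.

Assume first that $f(v)\neq0$; then $w\neq0$. Take $X=v\otimes f_0$, where $f_0\in W_i^*$ is non-zero and $f_0(v)=0$. We have $X^2=R^2=XR=0$, so $\fc$ is unipotent. It contains $[R,X]=f(v)\,(v+w)\otimes f_0$, hence also $Y=w\otimes f_0$. Now $Y$ lies in the abelian unipotent algebra $w\otimes W_i^*$, which is normalized by $\fs_i$, and $Y$ does not commute with $\fs_i$. In view of (\ref{allY}), this contradicts Claim 1.

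So $f(v)=h(w)=0$. Take $X=v\otimes f$. Then $XR=RX=0$, and $\fc$ contains
$$Y=R-X=v\otimes h+w\otimes f+w\otimes h.$$
This element lies in $\fn=W_i\otimes h+w\otimes W_i^*+\Q\,w\otimes h$, a unipotent subalgebra normalized by $\fs_i$. By (\ref{allY}) and Claim 1, $Y$ commutes with $\fs_i$, that is, $v\otimes h=0$ and $w\otimes f=0$. As $R\neq0$, this leaves two possibilities: either $w=0$ and $h=0$, so that $R\in\fs_i$; or $v=0$ and $f=0$. The latter cannot occur for every $i$, for $R$ would then be a non-zero nilpotent endomorphism of $D$, while $\dim D\leq1$. This proves Claim 2.

\medskip
Now let $g\in\Gamma$ satisfy $\varphi_N(g)\neq0$. If $X\in\fs_j$ is nilpotent and non-zero, then $\pi(g)\xi$ is in the range of $p(gXg^{-1})$ and is not orthogonal to $\xi$. By Claim 2, $gXg^{-1}$ lies in some $\fs_i$. Apply this to two non-commuting nilpotent elements of $\fs_j$. They generate $\fs_j$, and their conjugates must lie in the same $\fs_i$. Hence $g$ permutes the $\fs_i$'s. It then permutes their images $W_i$ and preserves their common kernel $D$, so $g\in H_n$. By lemma \ref{state}, $N\subset L(H_n)$.
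\eprsk

\section{Intermediate subfactors}

Throughout this section $\Gamma$ is a Chevalley lattice and $M=L(\Gamma)$. For a simple root $\alpha$, let $r_\alpha$ be the corresponding reflection. The rational points of the parabolic subgroup $\bP_\alpha$ attached to $\{\alpha\}$ form the union of the Bruhat cells $\bP$ and $\bP r_\alpha\bP$. Let $\bQ_\alpha$ be the maximal parabolic subgroup attached to the set of all simple roots other than $\alpha$. We denote by $w_0$ the longest element of the Weyl group.

Besides the facts of subsection \ref{arith}, we use the following ones.
\begin{itemize}
\item $\Phi$ is reduced, and $[\fg_\gamma,\fg_\delta]=\fg_{\gamma+\delta}$ whenever $\gamma,\delta,\gamma+\delta$ are roots.
\item Call $\Psi\subset\Phi$ {\bf closed} if it contains every root which is the sum of two of its elements. If a closed set contains the simple roots and a negative root $-\beta$, then it contains all positive roots, and also $-\alpha$ for every simple root $\alpha$ occurring in $\beta$ (Chapter VI, \S1.7 in \cite{Bourbaki}).
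\item As $\bG$ is adjoint, the unipotent radical of a proper parabolic $\Q$-subgroup contains its own centralizer.
\item $\Gamma$ is the product, as a set, of finitely many of its integral root subgroups, repetitions allowed (Carter--Keller \cite{CaKe} in type $A$, Tavgen' \cite{Tav} in general).
\end{itemize}

\subsection{A Mautner phenomenon}

For a split simple Lie group, a vector fixed by a maximal unipotent subgroup is fixed by the whole group. This fails for $\Gamma$, as the representation on $\ell^2(\Gamma/U)$ shows. Here is a substitute. (Representations of the nilpotent subgroups of $SL_n(\Z)$ were put to a related use by Bekka \cite{Bekka}.)

\begin{Prop}\label{mautner} Let $\pi$ be a unitary representation of $\Gamma$, and let $\xi,\eta$ be vectors fixed by a finite index subgroup of $U$. Let $g\in\Gamma$ satisfy $\langle\pi(g)\xi,\eta\rangle\neq0$.
\begin{enumerate}
\item If $g\notin\bQ_\alpha$, then $\langle\pi(t)\eta,\eta\rangle\neq0$ for some $t\in\Gamma\cap\bP r_\alpha\bP$.
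\item If $g\in\bP w_0\bP$, then $\pi$ has a non-zero finite-dimensional subrepresentation.
\end{enumerate}
\end{Prop}

\bpr For a maximal split torus $\bS$ and a vector $\zeta$, let $\Psi_\bS(\zeta)$ be the set of roots $\gamma$ of $\bS$ such that $p(\fg_\gamma)\zeta=\zeta$. Two root spaces which are not opposite lie in a common unipotent subalgebra. So, by lemma \ref{nilpotent}(1), their projections commute and $\Psi_\bS(\zeta)$ is closed.

Choose $\bS\subset\bP\cap g\bP g^{-1}$, and order its roots by means of $\bP$. Let $\beta$ be a positive root with $\fg_{-\beta}\subset\Ad(g)\fu$, and set
$$\zeta=p(\fg_{-\beta})\eta.$$
Since $\langle\pi(g)\xi,\zeta\rangle=\langle\pi(g)\xi,\eta\rangle$, we have $\zeta\neq0$. Of course $-\beta\in\Psi_\bS(\zeta)$. If $\beta$ is not simple, then $p(\fg_{-\beta})$ commutes with $p(\fg_\gamma)$ for each simple root $\gamma$, so $\Psi_\bS(\zeta)$ also contains the simple roots. Whether $\beta$ is simple or not, we conclude that $-\alpha\in\Psi_\bS(\zeta)$ for every simple root $\alpha$ occurring in $\beta$.

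\begin{enumerate}
\item As $g\notin\bQ_\alpha$, the group $g\bP g^{-1}$ is not contained in $\bQ_\alpha$. So we may choose $\beta$ in which $\alpha$ occurs. Then
$$\langle p(\fg_{-\alpha})\eta,\zeta\rangle=\langle\eta,\zeta\rangle=\|\zeta\|^2\neq0.$$
Hence $\eta$ is not orthogonal to the fixed space of some $t_0\neq1$ in $\Gamma\cap\exp\fg_{-\alpha}$. The positive powers of $t_0$ lie in $\bP_\alpha\setminus\bP$, and lemma \ref{ergodic} applies.

\item We may take for $\beta$ the highest root. It is not simple, and all simple roots occur in it, so $\Psi_\bS(\zeta)=\Phi$. Therefore the closed subspace
$$\mathcal H_\bS=\{\zeta':\Psi_\bS(\zeta')=\Phi\}$$
is non-zero. We claim that it does not depend on $\bS$.

Let $\bS'=h\bS h^{-1}$ with $h\in\exp\fg_\gamma$, and identify the roots of $\bS$ and $\bS'$ through $h$. For $\delta\neq-\gamma$, the root space $\Ad(h)\fg_\delta$ of $\bS'$ lies in the unipotent algebra $\langle\fg_\gamma,\fg_\delta\rangle$. So for $\zeta'\in\mathcal H_\bS$, lemma \ref{nilpotent}(1) shows that $\Psi_{\bS'}(\zeta')$ contains all roots except possibly $-\gamma$. In an irreducible root system of rank at least 2, each root is the sum of two other roots. As $\Psi_{\bS'}(\zeta')$ is closed, it equals $\Phi$. Thus $\mathcal H_\bS\subset\mathcal H_{\bS'}$, and equality holds by symmetry. The maximal split tori are conjugate under the group generated by the rational root subgroups, so any two of them are joined by finitely many moves of this kind. The claim follows.

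Consequently $\mathcal H_\bS$ is $\Gamma$-invariant, and each integral root subgroup of $\Gamma$ acts on it with precompact orbits. Being a group of isometries, such a subgroup carries precompact sets to precompact sets. By bounded generation, all $\Gamma$-orbits in $\mathcal H_\bS$ are precompact. So $\mathcal H_\bS$ is a sum of finite-dimensional representations.
\eprsk
\end{enumerate}

\subsection{Finite index}

\begin{Lem}\label{commutant} Let $U_0$ have finite index in $U$, and let $L(U_0)\subset N\subset M$. Then $N'\cap M\subset L(U)$. Moreover $E_N(u_t)\in L(U)u_t$ for every simple root $\alpha$ and every $t\in\Gamma\cap\bP_\alpha$.
\end{Lem}

\bpr Let $\mathbf V\subset\bU$ be the unipotent radical of $\bP_\alpha$, and let $V_0\subset U_0$ be a characteristic subgroup of finite index of $\Gamma\cap\mathbf V$. An element of $L(V_0)'\cap M$ has its Fourier support in the union of the finite $V_0$-conjugacy classes. The elements of these classes centralize $\mathbf V$ by Zariski density, hence belong to $\mathbf V$. So $L(V_0)'\cap M\subset L(U)$, which gives the first assertion. For the second one, note that $t$ normalizes $V_0$ and $E_N$ is $L(V_0)$-bimodular, so that $E_N(u_t)u_t^*$ commutes with $L(V_0)$.
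\eprsk

In particular, a subfactor containing $L(U)$ has trivial relative commutant, as announced in Theorem \ref{index}.

\bigskip\noindent
{\bf Proof of Theorem \ref{index}:} Assume that $N$ is contained in none of the algebras $L(\Gamma\cap\bQ_\alpha)$.

\medskip
{\it Claim 1: let $q\in N$ be a non-zero projection commuting with $L(U_0)$, and let $\alpha$ be a simple root. Then $qE_N(u_t)\neq0$ for some $t\in\Gamma\cap\bP r_\alpha\bP$.}

Suppose that $qN\subset L(\Gamma\cap\bQ_\alpha)$. Then the same inclusion holds for $Nq$, and hence for $NqN$. As $N$ is a factor, $NqN$ spans a weakly dense subspace of $N$, and we contradict our assumption. So some $u_g$ with $g\notin\bQ_\alpha$ is not orthogonal to $qN$, which means $qE_N(u_g)\neq0$. By (\ref{coef}), $\langle\pi_N(g)e_N,qe_N\rangle\neq0$. Both $e_N$ and $qe_N$ are fixed by $U_0$, so Proposition \ref{mautner}(1) gives $t\in\Gamma\cap\bP r_\alpha\bP$ with $\langle\pi_N(t)qe_N,qe_N\rangle\neq0$. By (\ref{coef}) again, $qE_N(u_t)q\neq0$.

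\medskip
{\it Claim 2: $\varphi_N$ does not vanish identically on $\Gamma\cap\bP w_0\bP$.}

Choose a Weyl group element $w$ of maximal length such that $x=E_N(u_g)\neq0$ for some $g\in\Gamma\cap\bP w\bP$. If $w\neq w_0$, there is a simple root $\alpha$ such that $wr_\alpha$ is longer than $w$. Let $q\in N$ be the supremum of the right supports of the elements $xu_v$, for $v\in U_0$. It is non-zero and commutes with $L(U_0)$. Take $t$ as in Claim 1 and put $y=E_N(u_t)$. Since $qy\neq0$, there is $v\in U_0$ with
$$0\neq xu_vy=E_N(u_gu_vy).$$
By lemma \ref{commutant}, the Fourier support of $u_gu_vy$ lies in
$$gUt\subset\bP w\bP r_\alpha\bP=\bP wr_\alpha\bP.$$
So $E_N(u_h)\neq0$ for some $h$ in this last cell, against the choice of $w$. Hence $w=w_0$.

\medskip
By Claim 2 and Proposition \ref{mautner}(2), the representation $\pi_N$ has a non-zero finite-dimensional invariant subspace. Let $\eta_1,\dots,\eta_k$ be an orthonormal basis of it. The positive element $\sum_i\eta_i\eta_i^*$ of $L^1(\langle M,e_N\rangle,\Tr)$ is non-zero and commutes with every $u_g$. One of its spectral projections is therefore a non-zero projection of finite trace in
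$$M'\cap\langle M,e_N\rangle=J(N'\cap M)J=\C,$$
where $J$ is the canonical conjugation of $L^2(M)$. Thus $[M:N]=\Tr(1)<\infty$.
\eprsk

Examples like those of Remark \ref{exotic} show that some factoriality assumption is needed in Theorem \ref{index}. Above a maximal parabolic subgroup of $PSL_n(\Z)$, it comes for free.

\begin{Cor}\label{parabolic} Let $n\geq3$, and let $Q\subset PSL_n(\Z)$ be the stabilizer of $\Q e_1\oplus\dots\oplus\Q e_k$, with $1\leq k<n$. Every subalgebra of $L(PSL_n(\Z))$ which strictly contains $L(Q)$ is a subfactor of finite index.
\end{Cor}

\bpr An element with a finite $Q$-conjugacy class centralizes $\bU$, so it is a power of the elementary matrix $e_{1n}$. The group $Q$ contains $e_{21}$ or $e_{n,n-1}$, and the powers of either one give infinitely many conjugates of each $e_{1n}^j$ with $j\neq0$. So $L(Q)$ has trivial relative commutant, and Theorem \ref{index} applies to every algebra containing it. The first alternative is impossible for a strictly larger algebra, since $Q$ is the group of integral points of a maximal parabolic subgroup.
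\eprsk

\section{The case of $SL_3(\Z)$}

Let $G_1\subset SL_3(\Z)$ be the stabilizer of the plane $W=\Q e_1\oplus\Q e_2$. Then $G_1=A\rtimes H_3$, where $A\simeq\Z^2$ consists of the integral matrices $1+v\otimes e_3^*$ with $v\in W$. We identify $H_3$ with $GL_2(\Z)$ through its action on $W$. The group $G_1$ is isomorphic to the semi-direct product $\Z^2\rtimes GL_2(\Z)$ studied in \cite{Val}.

\subsection{Further amenable examples}

By Theorem \ref{blocks}, $L(GL_2(\Z))$ is maximal Haagerup not only in $L(G_1)$, but in all of $L(SL_3(\Z))$. The same happens for the amenable examples recalled in Remark \ref{exotic}.

\begin{Prop} Let $C$ be an infinite maximal amenable subgroup of $GL_2(\Z)$. Then $L(A\rtimes C)$ is maximal Haagerup in $L(SL_3(\Z))$.
\end{Prop}

\bpr The group $C$ is virtually cyclic. If it contains a parabolic matrix, then $A\rtimes C$ is conjugate to $B_3$, and Theorem \ref{main} applies. Otherwise $C$ contains a hyperbolic matrix $c\in SL_2(\Z)$, and it is the stabilizer of the pair $F$ of eigenlines of $c$. These two lines are Galois conjugate, so $gF\cap F=\emptyset$ for $g\in GL_2(\Z)\setminus C$.

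Let $N\supset L(A\rtimes C)$ be Haagerup, and apply lemma \ref{measure} to $\varphi_N$ on $G_1$. Taking kernels of linear forms, we identify $\PP$ equivariantly with the projective line of $W\otimes\R$. The measure $\nu$ is $c$-invariant, hence supported on $F$. So $\varphi_N$ vanishes on $G_1\setminus(A\rtimes C)$.

Now let $g\notin G_1$. Choose a non-zero integral vector $v\in W\cap gW$, and set $t=1+v\otimes(e_3^*\circ g^{-1})$. Then $g^{-1}tg\in A$. Moreover $t$ preserves $W$, and acts on it as a non-trivial unipotent because $gW\neq W$. Hence $t^k\in G_1\setminus(A\rtimes C)$ and $\varphi_N(t^k)=0$, for all $k\geq1$. By lemma \ref{ergodic}, $\varphi_N(g)=0$. Thus $N=L(A\rtimes C)$.
\eprsk

\subsection{An application to property (T)}

In section 4 of \cite{JiSk}, Jiang and Skalski also look for subalgebras which are maximal among those without property (T). Corollary \ref{parabolic} provides one in $L(SL_3(\Z))$.

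\begin{Cor} The factor $L(G_1)$ does not have property (T), while every strictly larger subalgebra of $L(SL_3(\Z))$ does.
\end{Cor}

\bpr The group $G_1$ maps onto the virtually free group $GL_2(\Z)$, so it is not a Kazhdan group. By \cite{CoJo}, $L(G_1)$ does not have property (T), whereas $L(SL_3(\Z))$ has it. By Corollary \ref{parabolic}, a strictly larger subalgebra is a subfactor of finite index, and property (T) passes to such subfactors \cite{Popa}.
\eprsk

\end{document}
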